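\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\title{Finite Motions of Symmetrically Linked Rigid Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A symmetric assembly of rigid bodies may have infinitesimal motions that break its symmetry, and first-order theory does not tell whether these are true mechanisms. We determine when a mechanism is unavoidable, for body-bar frameworks in 3-space and for body-hinge frameworks in every dimension $d\geq 3$. The point group is of the form $\Z/2\Z\times\dots\times\Z/2\Z$ and acts freely on the bars or hinges. The motions are not required to preserve any symmetry.

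The answer depends on a single set of edges, the core, which is the support of the fully symmetric self-stresses. In every symmetry-generic realization, an infinitesimal motion of any one symmetry type extends to a finite motion if it is trivial on each component of the core. On a nonempty open set of realizations, no other infinitesimal motion extends. This gives a combinatorial characterization, testable in polynomial time, of the graphs that have a rigid symmetry-generic realization. The groups covered include $\cC_2$ and $\cD_2$, and for $\cC_2$, the symmetry of a protein dimer, we obtain a formula for the least number of finite degrees of freedom.
\end{abstract}

\section{Introduction}

Proteins and mechanical linkages are commonly modeled as systems of rigid bodies joined by bars or hinges, and the basic question about such a system is whether it can move. For generic geometry the answer is combinatorial. Tay~\cite{Tay84,Tay89} and Whiteley~\cite{Wh} characterized the infinitesimal rigidity of generic body-bar and body-hinge frameworks by packings of spanning trees, and the theorem of Asimov and Roth~\cite{AR} shows that a generic framework moves exactly when it moves to first order.

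Many of the structures of interest are symmetric. Among proteins, the half-turn group $\cC_2$ and the group $\cD_2$ of three perpendicular half-turns occur most often~\cite{SSW}. For these and all other groups of the form $\Z/2\Z\times\dots\times\Z/2\Z$, Schulze and Tanigawa~\cite{ST} found the symmetric form of the first of the two steps above: they characterized the infinitesimal rigidity of frameworks that are generic subject to the symmetry. The second step is false in this setting. Some of the infinitesimal motions detected in~\cite{ST} are mechanisms, while others are stopped at second order. Our aim is to tell them apart. The main result says that a graph has a rigid symmetry-generic realization if and only if the counts of~\cite{ST} hold after the edges that carry a fully symmetric self-stress have been contracted. If those counts fail, then every symmetry-generic realization has a finite motion.

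Earlier work on the nonlinear problem relies on symmetry being preserved. Kangwai and Guest~\cite{KG} and Guest and Fowler~\cite{GF} gave a test for finiteness which asks that there be no self-stress with the symmetry of the motion. Schulze~\cite{Sch} proved a symmetric Asimov--Roth theorem, which extends an infinitesimal motion to a finite one when the framework is a regular point among the realizations having the symmetry of that motion. Together with Tanigawa's characterization of forced-symmetric rigidity~\cite{Tan}, this settles the question for fully symmetric motions of body-bar frameworks. Recently Cruickshank, Kir\'aly, Schulze and Tanigawa~\cite{CKST} characterized the global rigidity of body-bar frameworks, again under forced symmetry. These results do not decide the case of a symmetry-breaking motion at a singular point of the configuration space. We know of no published characterization of continuous rigidity for either model when the symmetry is not forced.

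Sections~\ref{sec:frameworks} and~\ref{sec:sym} treat the two models together. We define the core of a symmetric graph, and we show in Theorem~\ref{thm:flex} that the infinitesimal motions of each symmetry type become unobstructed once the core is locked. In the resulting mechanisms, different parts of the structure stay symmetric about different axes or mirrors, which drift apart. The structure as a whole may lose all its symmetry.

The converse requires realizations in which the core is rigid, although it may have arbitrarily many independent infinitesimal flexes. We construct realizations that are prestress stable in the sense of Connelly and Whiteley~\cite{CW}. Without symmetry, open sets of stable realizations are provided by the work of Connelly, Jord\'an and Whiteley~\cite{CJW} and of Connelly, Gortler and Theran~\cite{CGT}. There, however, the frameworks are already infinitesimally rigid. In Section~\ref{sec:bar} we use the fact that a very short bar under tension acts, to second order, as a ball joint. This leads to the characterization for body-bar frameworks (Theorem~\ref{thm:bar}).

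In Section~\ref{sec:hinge} we use instead the fact that two nearly coincident hinges under stress act as a single hinge. This leads to the characterization for body-hinge frameworks (Theorems~\ref{thm:hinge} and~\ref{thm:high}). The outline of the induction, in which one contracts a rigid subgraph or removes a body of degree two, is taken from the proof of the molecular conjecture by Katoh and Tanigawa~\cite{KT}. Section~\ref{sec:further} describes the limits of these results and some open questions.

\section{Body-bar and body-hinge frameworks}\label{sec:frameworks}

We work in $\R^3$ until Section~\ref{sec:high}.

\subsection{Screws}

Let $W$ be the Lie algebra of the group $SE(3)$ of rigid motions. Its elements, the \emph{screws}, are the vector fields $\mu(x)=\theta\times x+\tau$, written $\mu=(\theta,\tau)$. The unit rotations $r_1,r_2,r_3$ about the coordinate axes and the unit translations $t_1,t_2,t_3$ along them form a basis. The bracket and the Klein form are
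\[
[\mu,\mu']=(\theta\times\theta',\ \theta\times\tau'-\theta'\times\tau),\qquad
\langle\mu,\mu'\rangle=\theta\cdot\tau'+\theta'\cdot\tau ,
\]
and $\perp$ refers to the Klein form. A nonzero screw vanishes somewhere if and only if $\theta\ne0$ and $\langle\mu,\mu\rangle=0$. It then vanishes on a line and is called a \emph{rotation}. The rotations form a smooth cone whose tangent space at $h$ is $h^\perp$. An element $\gamma\in O(3)$ acts on $W$ by $(\gamma\mu)(x)=\gamma\mu(\gamma^{-1}x)$. This action preserves the bracket, and $\exp(\gamma\mu)=\gamma\exp(\mu)\gamma^{-1}$.

We need two elementary facts.
\begin{description}
\item[(S1)] For a rotation $h$, the map $[h,\cdot\,]$ preserves $h^\perp$, and the induced map on $h^\perp/\R h$ has no invariant subspace of odd dimension.
\item[(S2)] Let $\sigma$ be a half-turn, with eigenspaces $W_+$ and $W_-$ in $W$. These are orthogonal and have dimensions $2$ and $4$. The rotations in $W_-$ are Zariski dense in a nondegenerate quadric cone of $W_-$, and each such rotation $h$ satisfies $\R h+[h,W_+]=W_-\cap h^\perp$.
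\end{description}
For (S1) we may take $h=r_3$, and the induced map is a quarter-turn on each of ${\rm span}\{r_1,r_2\}$ and ${\rm span}\{t_1,t_2\}$. For (S2) we may take $W_+={\rm span}\{r_3,t_3\}$ and $h=r_1$, and both sides equal ${\rm span}\{r_1,r_2,t_2\}$.

\subsection{Finite and infinitesimal motions}

Let $G=(V,E)$ be a finite multigraph without loops, whose vertices represent bodies. Each edge is given an orientation and is written $e=uv$. In a \emph{body-bar framework}, $e$ is a bar from a point $p_e$ of $u$ to a different point $q_e$ of $v$. In a \emph{body-hinge framework}, $e$ is a line, which we specify by a rotation $h_e$ about it. We put $w=1$ for bars and $w=5$ for hinges. For $x\in SE(3)$ near the identity, the $w$ constraints of $e$ are
\[
c_e(x)=\tfrac12\big(|xq_e-p_e|^2-|q_e-p_e|^2\big)
\qquad\text{or}\qquad
c_e(x)=\log x \bmod \R h_e .
\]
A \emph{configuration} is a map $g:V\to SE(3)$ with $c_e(g_u^{-1}g_v)=0$ for all $e=uv$. Only configurations near the identity will be considered. A \emph{finite motion} is a continuous path of configurations starting at the identity. The framework is \emph{rigid} if every configuration near the identity is constant on $V$. It is \emph{flexible} if it has a finite motion that is non-constant on $V$ at all small positive times.

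Let $b_e$ be the derivative of $c_e$ at the identity. For a bar, $b_e(\mu)=(q_e-p_e)\cdot\mu(q_e)$. For $m:V\to W$ and $e=uv$, write $m_e=m_v-m_u$. The map $m$ is an \emph{infinitesimal motion} if $b_e(m_e)=0$ for all $e$, and it is \emph{trivial} if it is constant. The framework is \emph{infinitesimally rigid} if it has only trivial infinitesimal motions.

\subsection{Self-stresses and prestress stability}

A \emph{stress} assigns to each edge a linear form $\omega_e$ on $W$ that is a combination of the components of $b_e$. Thus $\omega_e=\lambda_eb_e$ for a bar, and $\omega_e$ is any form vanishing on $h_e$ for a hinge. It is a \emph{self-stress} if $\sum_e\omega_e(m_e)=0$ for all $m:V\to W$. The \emph{energy} of a self-stress is the quadratic form
\begin{equation}\label{eq:energy}
\Omega_\omega(m)=\sum_{e=uv}\Big(\lambda_e\,m_e(p_e)\cdot m_e(q_e)-\omega_e([m_u,m_v])\Big),
\end{equation}
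where the first term is absent for hinges. Reversing an edge changes the signs of $m_e$ and $\omega_e$ and leaves the energy unchanged. Adding a constant $\mu$ to $m$ changes the energy by $-\sum_e\omega_e([\mu,m_e])$, which is zero.

The framework is \emph{prestress stable} if it has a self-stress whose energy is positive on all nontrivial infinitesimal motions. This implies rigidity~\cite{CW}, and we recall the argument. For $g_v=\exp(m_v)$ we have
\[
\log(g_u^{-1}g_v)=m_e-\tfrac12[m_u,m_v]+O(|m|^3),
\]
and for a bar $c_e(\exp\mu)=b_e(\mu)+\frac12\mu(p_e)\cdot\mu(q_e)+O(|\mu|^3)$. Hence the combination of the constraints given by $\omega$ equals $\frac12\Omega_\omega(m)+O(|m|^3)$. Suppose that non-constant configurations tend to the identity, and normalize them so that one body does not move. Then the vectors $m/|m|$ accumulate at a nontrivial infinitesimal motion of zero energy.

\section{Symmetric frameworks}\label{sec:sym}

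\subsection{Symmetric multigraphs}

Throughout, $\Gamma\subset O(3)$ is a group of diagonal matrices. Up to conjugacy, these are all the point groups of the form $\Z/2\Z\times\dots\times\Z/2\Z$. For a character $\chi:\Gamma\to\{\pm1\}$ and a subgroup $H$, let
\[
W_\chi(H)=\{\mu\in W:\gamma\mu=\chi(\gamma)\mu\text{ for all }\gamma\in H\},\qquad \delta_\chi(H)=\dim W_\chi(H).
\]
The trivial character is denoted by $1$. The trace on $W$ is $-2$ for a half-turn and $0$ for an improper isometry. This gives the following values.
\begin{equation}\label{eq:table}
\begin{array}{l|cccccc}
H&\cC_1&\cC_s,\cC_i&\cC_2&\cC_{2v},\cC_{2h}&\cD_2&\cD_{2h}\\ \hline
\delta_\chi(H)\text{ if $\chi=1$ on all half-turns of $H$}&6&3&2&1&0&0\\
\delta_\chi(H)\text{ otherwise}&-&-&4&2&2&1
\end{array}
\end{equation}

A \emph{$\Gamma$-graph} is a multigraph $G=(V,E)$ with an action of $\Gamma$ that is free on $E$. A body $v$ may have any stabilizer $\Gamma_v$, and it is called \emph{free} if $\Gamma_v$ is trivial. For an invariant set $F\subseteq E$, we write $\|F\|=|F|/|\Gamma|$ for its number of orbits. The \emph{components} of $F$ are the connected components of $(V,F)$. Each component $X$ is a $\Gamma_X$-graph, where $\Gamma_X$ is its stabilizer. The \emph{contraction} $G/F$ is the $\Gamma$-graph obtained by shrinking each component to a vertex and deleting loops. We call $F$ \emph{closed} if it contains every edge whose ends lie in a common component.

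Define
\[
\kappa_\chi(F)=\sum_X\delta_\chi(\Gamma_X),\qquad
\phi_\chi(F)=\kappa_\chi(F)-w\|E\setminus F\|,\qquad
N_\chi(G)=\max_F\phi_\chi(F),
\]
where $X$ runs over one component of $F$ from each orbit, and the maximum is over invariant sets. If $\Gamma$ acts freely on $V$, then these $X$ correspond to the components of $F$ in the quotient gain graph, and $\Gamma_X$ is generated by the gains of the cycles in that component. Adding an orbit of edges inside the components of $F$ increases $\phi_\chi$. So every maximizer is closed, and
\begin{equation}\label{eq:contr}
N_\chi(G/F)=\max_{F'\supseteq F}\phi_\chi(F').
\end{equation}

\subsection{$\Gamma$-generic frameworks}

A \emph{realization} of a $\Gamma$-graph is obtained by choosing a bar or a hinge for one edge of each orbit and transporting it by $\Gamma$. Each choice is given by two distinct points, so the realizations form an open subset of $\R^{6\|E\|}$. A realization is \emph{$\Gamma$-generic} if these coordinates are algebraically independent over $\mathbb{Q}$. It then induces generic realizations of all contractions and of all components of invariant sets.

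A map $m:V\to W$ is \emph{$\chi$-symmetric} if $m_{\gamma v}=\chi(\gamma)\gamma m_v$ for all $\gamma$ and $v$. For $\chi=1$ we simply say \emph{symmetric}. Every infinitesimal motion is a sum of $\chi$-symmetric ones. The $\chi$-symmetric maps that are constant on the components of $F$ form a space of dimension $\kappa_\chi(F)$, and the constant ones form a space of dimension $\delta_\chi(\Gamma)$. On $\chi$-symmetric maps, all the edges of an orbit impose the same $w$ equations.

A stress is \emph{symmetric} if $\omega_{\gamma e}=\omega_e\circ\gamma^{-1}$, where $\gamma e$ has the transported orientation. The symmetric self-stresses correspond to the linear dependencies among the $w\|E\|$ equations on symmetric maps. We also use the following duality.
\begin{description}
\item[(D)] A $\Gamma$-invariant linear form in $m$ that vanishes on the symmetric infinitesimal motions equals $\sum_e\omega_e(m_e)$ for some symmetric stress $\omega$.
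\end{description}
Indeed, by averaging, the form vanishes on all infinitesimal motions. So it is a combination of the constraints, and we average that combination.

For free actions on $V$, the next theorem is the rank form of the results of Schulze and Tanigawa~\cite[Sections 4 and 5]{ST}. Their method, which goes back to Whiteley~\cite{Wh}, allows bodies with stabilizers, and we include the proof.

\begin{theorem}\label{thm:rank}
In a $\Gamma$-generic realization of a $\Gamma$-graph $G$, the space of $\chi$-symmetric infinitesimal motions has dimension $N_\chi(G)$.
\end{theorem}

\begin{proof}
Restricting to maps that are constant on the components of $F$ shows that the dimension is at least $\phi_\chi(F)$.

The group acts diagonally on the basis $r_i,t_i$, so the space of $\chi$-symmetric maps is the direct sum of six coordinate spaces $U_a$. The $a$-th coordinate of $m_e$ is a linear form on $U_a$. These forms define a matroid on the edge orbits, with rank function $\rho_a$, and
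\begin{equation}\label{eq:rho}
\sum_a\rho_a(F)=\kappa_\chi(\emptyset)-\kappa_\chi(F).
\end{equation}
Replace each orbit by $w$ parallel elements. By the matroid union theorem~\cite{Ox} there are disjoint sets $I_a$, each independent in the $a$-th matroid, with
\[
\sum_a|I_a|=\min_F\Big(w\|E\setminus F\|+\sum_a\rho_a(F)\Big)=\kappa_\chi(\emptyset)-N_\chi(G).
\]
Let a bar orbit in $I_a$ constrain the $a$-th coordinate of $m_e$. A hinge orbit meets at most five of the sets $I_a$, and we take as its $h_e$ a basis screw whose index it does not use. The resulting system has rank at least $\sum_a|I_a|$. Up to scaling, its constraints are limits of those of actual bars or hinges. So the generic rank is at least as large.
\end{proof}

In particular, $G$ is generically infinitesimally rigid if and only if $\phi_\chi(F)\le\delta_\chi(\Gamma)$ for all $\chi$ and all invariant $F$.

\subsection{The core}

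By~\eqref{eq:rho}, the function $\phi_1$ is supermodular. It therefore has a smallest maximizer $E_0$, which we call the \emph{core} of $G$. We call $G$ \emph{redundant} if it is connected and $E_0=E$. For connected $G$ this means that
\begin{equation}\label{eq:red}
w\|E\setminus F\|\geq\kappa_1(F)-\delta_1(\Gamma)+1\qquad\text{for all invariant }F\ne E .
\end{equation}

\begin{lemma}\label{lem:core}
\begin{description}
\item[(1)] Each component of the core is redundant, and each contraction of a redundant graph is redundant.
\item[(2)] In a $\Gamma$-generic realization of $G/E_0$, the equations on symmetric maps are independent.
\item[(3)] In a $\Gamma$-generic realization of $G$, an edge lies in $E_0$ if and only if some symmetric self-stress is nonzero on it.
\end{description}
\end{lemma}

\begin{proof}
(1) Let $X$ be a component of $E_0$. Deleting a nonempty $\Gamma_X$-invariant set of edges from $X$ changes the function $\phi_1$ of $X$ by the same amount as deleting all its translates from $E_0$ changes the function $\phi_1$ of $G$. This amount is negative by the minimality of $E_0$. The second assertion follows by applying~\eqref{eq:red} to the supersets of a closed set.

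(2) The core is closed, and $N_1(G/E_0)=\kappa_1(E_0)-w\|E\setminus E_0\|$ by~\eqref{eq:contr}.

(3) All symmetric self-stresses vanish on $e$ if and only if deleting the orbit $\Gamma e$ increases $N_1$ by $w$. Since $N_1(G-\Gamma e)=w+\max_{F\not\ni e}\phi_1(F)$, this happens if and only if some maximizer omits $e$.
\end{proof}

\subsection{Finite motions}

\begin{theorem}\label{thm:flex}
Consider a $\Gamma$-generic body-bar or body-hinge realization of a $\Gamma$-graph $G$, and let $\chi$ be a character. Every $\chi$-symmetric infinitesimal motion that is constant on the components of the core is the initial velocity of an analytic finite motion.
\end{theorem}

\begin{proof}
Configurations of $G/E_0$ are configurations of $G$, so we may replace $G$ by $G/E_0$. Let $S$ be the space of symmetric maps $V\to W$. If $\chi\ne1$, let $F$ maximize $\phi_\chi$, and let $Y$ be the space of $\chi$-symmetric maps that are constant on the components of $F$. If $\chi=1$, let $F=E$ and $Y=0$. For small $s\in S$ and $y\in Y$, put
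\[
g_v(s,y)=\exp(y_v)\exp(s_v),
\]
and let $c_e(s,y)$ be the value of the constraints of $e$ at $g(s,y)$.

We have $g_{\gamma v}(s,y)=\gamma\,g_v(s,\chi(\gamma)y)\,\gamma^{-1}$. So $g(s,y)$ is a configuration if and only if $c_e(s,y)=c_e(s,-y)=0$ for one edge $e$ of each orbit. Write
\[
c_e^\pm(s,y)=\tfrac12\big(c_e(s,y)\pm c_e(s,-y)\big).
\]
If $e=uv\in F$, then $y_u=y_v$, so $g_u^{-1}g_v$ does not depend on $y$, and $c_e^-$ vanishes identically. The remaining equations are $c_e^+=0$ for the orbits in $E$ and $c_e^-=0$ for the orbits in $E\setminus F$. Their derivatives at the origin are $b_e(s_e)$ and $b_e(y_e)$, respectively.

The first family of derivatives is independent by Lemma~\ref{lem:core}(2). For $\chi\neq 1$, the kernel of the second family in $Y$ consists of $\chi$-symmetric infinitesimal motions and has dimension at least $\phi_\chi(F)=N_\chi(G)$. By Theorem~\ref{thm:rank}, it contains all these motions, and the second family is independent as well.

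By the implicit function theorem, the solutions form an analytic manifold $Z$ near the origin. Its tangent space consists of all pairs $(s,y)$ in which $s$ and $y$ are infinitesimal motions. A curve in $Z$ with tangent $(s,y)$ gives a finite motion with initial velocity $s+y$.
\end{proof}

In these motions, a component $X$ of $F$ remains symmetric under the conjugate of $\Gamma_X$ by $\exp(y_X)$. This local symmetry is what keeps the dependent constraints inside $X$ satisfied.

\subsection{Stable realizations}

We call a realization of a connected $\Gamma$-graph \emph{stable} if its symmetric infinitesimal motions are trivial and it has a symmetric self-stress whose energy is positive on \emph{all} nontrivial infinitesimal motions. A graph with a stable realization is \emph{stabilizable}. An infinitesimally rigid realization is stable, with the zero stress.

\begin{lemma}\label{lem:open}
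The stable realizations form an open set.
\end{lemma}

\begin{proof}
At a stable realization, the equations on symmetric maps have the largest possible rank. So this rank is locally constant, and the symmetric self-stresses vary continuously. Continue the stabilizing self-stress to nearby realizations. Suppose that a sequence of these, tending to the given one, had infinitesimal motions of unit norm and non-positive energy that vanish at a fixed body. Then a limit of these motions would contradict stability.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $G$ be a connected $\Gamma$-graph and let $F$ be invariant. If $G/F$ and all components of $F$ are stabilizable, then so is $G$.
\end{lemma}

\begin{proof}
Choose stable realizations of $G/F$ and of one component from each orbit, and transport the latter by $\Gamma$. Realize any remaining edges arbitrarily. The symmetric infinitesimal motions of $(V,F)$ are the symmetric maps that are constant on the components. Hence those of $G$ come from $G/F$ and are trivial.

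Let $\omega'$ be a stabilizing self-stress of $G/F$. The form $\sum_e\omega'_e(m_e)$ vanishes on maps that are constant on the components. By (D), a symmetric stress on $F$ completes $\omega'$ to a symmetric self-stress $\omega$ of $G$. The stabilizing self-stresses of the components combine to a symmetric self-stress $\omega^F$.

On infinitesimal motions of $G$, the energy of $\omega^F$ is non-negative, and it vanishes only on motions of $G/F$. On those, the energy of $\omega$ equals that of $\omega'$. By compactness, $\omega+A\omega^F$ is stabilizing for all large $A$.
\end{proof}

\section{Combinatorial characterizations for body-bar frameworks}\label{sec:bar}

In this section $w=1$.

\subsection{Short bars and ball joints}

We first show that a redundant graph becomes infinitesimally rigid when its bars are replaced by ball joints.

\begin{lemma}\label{lem:pin}
Let $G$ be redundant, and let $x_e\in\R^3$, $e\in E$, be points that are generic subject to $x_{\gamma e}=\gamma x_e$. Then every $m:V\to W$ with $m_e(x_e)=0$ for all $e$ is constant.
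\end{lemma}

\begin{proof}
The solutions form an invariant space. So if the statement fails, there is a character $\chi$ such that a non-constant $\chi$-symmetric solution exists for generic $x$, and hence for all $x$. The semialgebraic set of such pairs $(x,m)$ then has dimension at least $3\|E\|+\delta_\chi(\Gamma)+1$. Partition it according to the closed set $F=\{e:m_e=0\}\ne E$, and take a part of largest dimension. Let $P$ be the projection of this part to the variable $m$.

Let $G/F$ have $n$ vertex orbits and $\ell=\|E\setminus F\|$ edge orbits. For $e\notin F$, the screw $m_e$ is a rotation and $x_e$ lies on its axis. So the fibers over $P$ have dimension at most $3\|E\|-2\ell$. Put $\Delta(H)=\delta_\chi(H)-\delta_1(H)$. Adding~\eqref{eq:red} to the inequality $\ell\ge n-1$, we obtain
\begin{equation}\label{eq:lower}
\dim P\ \geq\ 2\ell+\delta_\chi(\Gamma)+1\ \geq\ \kappa_1(F)+n+\Delta(\Gamma)+1 .
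\end{equation}

For an upper bound, choose representatives $X_1,\dots,X_n$ of the vertex orbits of $G/F$ so that each $X_i$ with $i>1$ is adjacent to an earlier one. Write $H_i$ for the stabilizer of $X_i$. A point of $P$ is determined by the values $m_{X_i}\in W_\chi(H_i)$. For $i>1$ this value satisfies $\langle m_{X_i}-\mu,m_{X_i}-\mu\rangle=0$, where $\mu$ is an earlier value.

By~\eqref{eq:table} we have $0\le\Delta\le2$. If $\Delta(H_i)=2$, then $H_i$ is $\cC_2$ or $\cD_2$, and $W_\chi(H_i)$ contains $r_j$ and $t_j$ for some $j$. In that case the equation is nontrivial. So, given the earlier values, each $m_{X_i}$ with $i>1$ ranges over a set of dimension at most $\delta_1(H_i)+1$. The table also shows that $\Delta(H_1)>0$ implies $\Delta(\Gamma)>0$, whence $\Delta(H_1)\le\Delta(\Gamma)+1$. Altogether $\dim P\le\kappa_1(F)+n+\Delta(\Gamma)$, contradicting~\eqref{eq:lower}.
\end{proof}

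\begin{proposition}\label{prop:bar}
Every redundant $\Gamma$-graph has a stable body-bar realization.
\end{proposition}

\begin{proof}
Start with a $\Gamma$-generic realization $(p_e,q_e)_{e\in E}$. Its symmetric infinitesimal motions are trivial, since $N_1(G)=\phi_1(E)=\delta_1(\Gamma)$. By Lemma~\ref{lem:core}(3), it has a symmetric self-stress $\omega_e=\lambda_eb_e$ with all $\lambda_e\neq0$. For $\varepsilon>0$, slide the end $q_e$ of each bar along its line to the point
\[
q_e'=p_e+\varepsilon\lambda_e(q_e-p_e).
\]
The new constraint forms are $b'_e=\varepsilon\lambda_eb_e$. So the infinitesimal motions are unchanged, and $\omega_e=\varepsilon^{-1}b_e'$ is still a self-stress. Since screws are affine vector fields, its energy~\eqref{eq:energy} is now
\begin{equation}\label{eq:short}
\varepsilon^{-1}\sum_{e}|m_e(p_e)|^2+B(m),
\end{equation}
where the quadratic form $B$ does not depend on $\varepsilon$. Both terms are unchanged by adding a constant to $m$. By Lemma~\ref{lem:pin}, the first sum is positive definite modulo constants. Hence so is the energy, for small $\varepsilon$.
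\end{proof}

\subsection{Combinatorial characterizations}

\begin{theorem}\label{thm:bar}
Let $\Gamma\subset O(3)$ be of the form $\Z/2\Z\times\dots\times\Z/2\Z$, and let $G$ be a connected $\Gamma$-graph with core $E_0$, taken with $w=1$. Then the following hold for body-bar realizations of $G$.
\begin{description}
\item[(a)] In every $\Gamma$-generic realization, each $\chi$-symmetric infinitesimal motion that is constant on the components of $E_0$ extends to a finite motion.
\item[(b)] There is a nonempty open set of realizations in which every configuration near the identity is constant on the components of $E_0$.
\end{description}
Moreover, the following are equivalent:
\begin{description}
\item[(i)] some $\Gamma$-generic realization is rigid;
\item[(ii)] all realizations in some nonempty open set are prestress stable;
\item[(iii)] for every character $\chi$ and every invariant set $F$ with $E_0\subseteq F\subseteq E$,
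\[
w\|E\setminus F\|\ \geq\ \sum_X\delta_\chi(\Gamma_X)-\delta_\chi(\Gamma),
\]
where $X$ runs over one component of $F$ from each orbit.
\end{description}
If these conditions fail, then every $\Gamma$-generic realization is flexible.
\end{theorem}

\begin{proof}
Part (a) is Theorem~\ref{thm:flex}. The components of $E_0$ are stabilizable by Lemma~\ref{lem:core}(1) and Proposition~\ref{prop:bar}. Distinct orbits of components are realized independently, so (b) follows from Lemma~\ref{lem:open}.

By~\eqref{eq:contr} and Theorem~\ref{thm:rank}, condition (iii) says that $G/E_0$ is generically infinitesimally rigid. In that case $G$ is stabilizable by Lemma~\ref{lem:glue}, and (ii) follows from Lemma~\ref{lem:open}. Generic realizations are dense, so (ii) implies (i). If (iii) fails, then in every $\Gamma$-generic realization $G/E_0$ has a nontrivial $\chi$-symmetric infinitesimal motion for some $\chi$. By (a), the framework is flexible.
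\end{proof}

For a group of order two, we can also count the finite degrees of freedom. By this we mean the local dimension of the configuration space at the identity, minus six.

\begin{corollary}\label{cor:dof}
In Theorem~\ref{thm:bar}, let $|\Gamma|=2$ and let $\chi$ be the nontrivial character. The least number of finite degrees of freedom of a $\Gamma$-generic realization is
\[
N_1(G/E_0)+N_\chi(G/E_0)-6 .
\]
For the generic realizations in a nonempty open set, this number is attained and the configuration space is a manifold near the identity.
\end{corollary}

\begin{proof}
The map $(s,y)\mapsto g(s,y)$ embeds the manifold $Z$ from the proof of Theorem~\ref{thm:flex} in the configuration space of $G/E_0$. Its dimension is $N_1(G/E_0)+N_\chi(G/E_0)$, which is the dimension of the whole space of infinitesimal motions of $G/E_0$. A maximal set of constraints with independent derivatives defines a manifold of this same dimension that contains all nearby configurations of $G/E_0$. So $Z$ accounts for all of them. Now apply Theorem~\ref{thm:bar}(b).
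\end{proof}

The numbers $N_\chi$ are computed by the matroid union in the proof of Theorem~\ref{thm:rank}. The core consists of the orbits $\Gamma e$ with $N_1(G-\Gamma e)<N_1(G)+w$. So condition (iii) can be tested, and the formula above evaluated, in polynomial time.

\subsection{Examples}\label{sec:ex}

Let $\Gamma=\cC_2=\{id,\sigma\}$, and let $\chi$ be the nontrivial character.

Our first example has a mechanism that destroys the symmetry. Take six bodies $v_i,\sigma v_i$, $i=1,2,3$. Join $v_i$ to $\sigma v_i$ by three orbits of bars, so that each pair forms a line-symmetric Stewart platform. Then add two orbits between $v_1$ and $v_2$, two between $v_1$ and $v_3$, and three between $v_2$ and $v_3$. Without symmetry this graph is generically rigid: each platform is rigid, and the platforms are joined by $4$, $4$ and $6$ bars.

One checks that $\phi_1$ attains its maximum $18-16=2$ at the empty set. So the core is empty, and there is no nontrivial symmetric motion. For the set $F$ of bars inside the platforms, however, $\phi_\chi(F)=12-7=5$, and this is the maximum of $\phi_\chi$. Hence every $\cC_2$-generic realization has exactly one finite degree of freedom. Each platform remains line-symmetric as it moves, but the three axes do not remain together. The criteria of~\cite{GF,Sch} do not detect this motion, because it preserves only the trivial subgroup, and the framework is stressed and is not a regular point.

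In our second example the infinitesimal motions can be stopped. Take three bodies, each fixed by $\sigma$, and join the three pairs by $2$, $2$ and $1$ orbits of bars. There are only ten bars, so a generic realization without symmetry is flexible. The graph is redundant and $N_\chi=7$. Thus every $\cC_2$-generic realization has a three-dimensional space of infinitesimal motions modulo the trivial ones, and nevertheless an open set of realizations is rigid.

This example also shows why Theorem~\ref{thm:bar}(i) speaks of \emph{some} generic realization. Its self-stress is unique up to scale. So, modulo rigid motions, nine of the constraints define a $3$-manifold, and the configurations are the zeros of one function on it whose Hessian is the energy. Choose an edge $e$ for which $m_e(p_e)$ is not zero for all infinitesimal motions, and use $-\varepsilon^2$ in place of $\varepsilon$ for its orbit in~\eqref{eq:short}. The vector $m_e(p_e)$ is perpendicular to the bar, so it vanishes for some nontrivial motion. For small $\varepsilon$ the energy is therefore indefinite, and the function has other zeros arbitrarily near the identity. This persists under perturbation. Hence rigid and non-rigid realizations both fill open sets.

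\section{Body-hinge frameworks}\label{sec:hinge}

We now take $w=5$. A hinge cannot be shortened without changing the infinitesimal motions, so Proposition~\ref{prop:bar} has to be replaced by a different construction.

\subsection{Short links}

Let $v$ be a body with exactly two edges, which join it to distinct bodies $u$ and $u'$ outside its orbit. We consider two cases:
\begin{description}
\item[(A)] $v$ is free;
\item[(B)] $\Gamma_v=\{id,\sigma\}$ for a half-turn $\sigma$, so that $u'=\sigma u$.
\end{description}
Let $G^-$ be $G$ with the orbit of $v$ deleted, and fix a realization of $G^-$. Let $h$ and $k$ be independent screws. In case (B) we require $h\in W_-$ and $k\in W_+$, where $W_\pm$ are the eigenspaces of $\sigma$.

We define a linear system $L(h,k)$ by adding to $G^-$, for each body $\gamma v$, a \emph{link} from $\gamma u$ to $\gamma u'$. The link imposes the condition
\[
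m_{\gamma u'}-m_{\gamma u}=\gamma(\alpha h+\beta k)\quad\text{for some }\alpha,\beta\in\R .
\]
Infinitesimal motions, self-stresses and energy are defined for $L(h,k)$ as they are for hinges. In a symmetric stress the links carry the forms $\eta\circ\gamma^{-1}$, where $\eta(h)=\eta(k)=0$. In case (B), $\sigma$ reverses the link, so $\eta$ must also vanish on $W_+$.

\begin{lemma}\label{lem:link}
Let $h$ be a rotation and let $k\in h^\perp$. Suppose that the symmetric infinitesimal motions of $L(h,k)$ are trivial. Suppose also that $L(h,k)$ has a symmetric self-stress with $\eta([h,k])\neq0$, whose energy is positive on every nontrivial infinitesimal motion having $\beta=0$ at all links. Then $G$ is stabilizable.
\end{lemma}

\begin{proof}
Take a smooth curve of rotations $h(\varepsilon)$ with $h(0)=h$ and $h'(0)=k$. Place the hinge $h_2=h(\varepsilon)$ on $vu'$. On $uv$ place the hinge $h_1=h(-\varepsilon)$ in case (A), and $h_1=-\sigma h_2$ in case (B). This defines a realization of $G$. Write
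\[
h_1=h_\varepsilon-\varepsilon k_\varepsilon,\qquad h_2=h_\varepsilon+\varepsilon k_\varepsilon .
\]
Then $(h_\varepsilon,k_\varepsilon)\to(h,k)$ as $\varepsilon\to0$, and in case (B) we have $h_\varepsilon\in W_-$ and $k_\varepsilon\in W_+$.

For small $\varepsilon\ne0$, restriction to $G^-$ identifies the infinitesimal motions of $G$ with those of $L(h_\varepsilon,k_\varepsilon)$. As in Lemma~\ref{lem:open}, the symmetric ones are trivial, and $L(h_\varepsilon,k_\varepsilon)$ has a symmetric self-stress that tends to the given one. Let $\eta_\varepsilon$ be its form on the link. Placing $\eta_\varepsilon$ on both $uv$ and $vu'$ gives a symmetric self-stress of $G$.

If $m_v-m_u=a_1h_1$ and $m_{u'}-m_v=a_2h_2$, then $\alpha=a_1+a_2$ and $\beta=\varepsilon(a_2-a_1)$. Therefore
\begin{align*}
[m_u,m_v]+[m_v,m_{u'}]&=[m_u,m_{u'}]+a_1a_2[h_1,h_2]\\
&=[m_u,m_{u'}]+\tfrac12(\varepsilon\alpha^2-\varepsilon^{-1}\beta^2)[h_\varepsilon,k_\varepsilon].
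\end{align*}
So the energy of $G$ is that of $L(h_\varepsilon,k_\varepsilon)$ plus
\[
\tfrac12\,\eta_\varepsilon([h_\varepsilon,k_\varepsilon])\sum_{\rm links}(\varepsilon^{-1}\beta^2-\varepsilon\alpha^2).
\]
Give $\varepsilon$ the sign of $\eta([h,k])$. Suppose that, along a sequence $\varepsilon\to0$, there are infinitesimal motions of non-positive energy. Normalize them to vanish at $u$ and to have unit norm on $G^-$. Then $\sum\beta^2=O(|\varepsilon|)$. So a limit of them is a nontrivial infinitesimal motion of $L(h,k)$ with all $\beta=0$ and non-positive energy, contrary to the hypothesis.
\end{proof}

\subsection{Graphs without free bodies of small degree}

By a \emph{block} of $G$ we mean a component $X$ of an invariant edge set that has at least two vertices. We say that it is \emph{tight} if it is generically infinitesimally rigid as a $\Gamma_X$-graph. A pair $(\chi,F)$ is a \emph{violation} if $\phi_\chi(F)>\delta_\chi(\Gamma)$.

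\begin{lemma}\label{lem:count}
Let $G$ be a connected $\Gamma$-graph with at least two vertices and no tight block. Suppose that every free body has at least three edges. Then $G$ has a body $v$ with exactly two edges, whose stabilizer is generated by a half-turn $\sigma$, and such that in every violation $(\chi,F)$ we have $\chi(\sigma)=-1$ and $F$ contains no edge at $v$.
\end{lemma}

\begin{proof}
\emph{Step 1: in each contraction of $G$, every free vertex has at least three edges.} Otherwise there is a set of $j\ge2$ free bodies that is disjoint from its other translates and is left by at most two edges. It spans at least $(3j-2)/2$ edges, and $5(3j-2)/2\ge6(j-1)$. Take a minimal subset $Y$ with $|Y|\ge2$ that spans at least $6(|Y|-1)/5$ edges. By minimality, every partition of $Y$ into $i\geq 2$ parts is crossed by at least $6(i-1)/5$ edges. So $Y$ induces a tight block by Theorem~\ref{thm:rank}, a contradiction.

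\emph{Step 2: the shape of a violation.} Violations exist, since $G$ itself is not tight. Let $(\chi,F)$ be one. Enlarging $F$ within its components, we may assume that it is closed. The quotient of $G/F$ by $\Gamma$ is connected and has at least one edge. Let it have $n$ vertices and $n-1+z$ edges. For a vertex $X$ of $G/F$, let $\deg X$ be its degree in this quotient, which is the number of edges at $X$ divided by $|\Gamma_X|$. Put
\[
\nu(X)=3+\deg X-\delta_\chi(\Gamma_X).
\]
By Step 1 and~\eqref{eq:table}, $\nu(X)\geq0$. Equality holds only if $X$ is free of degree $3$, or if $\deg X=1$ and $\Gamma_X$ is generated by a half-turn on which $\chi=-1$. In the latter case we call $X$ a \emph{special leaf}. Since $5\|E\setminus F\|=3(n-1+z)+\sum\deg X$, with sums taken over orbits, we have
\begin{equation}\label{eq:excess}
0<\phi_\chi(F)-\delta_\chi(\Gamma)=3-3z-\delta_\chi(\Gamma)-\sum\nu(X).
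\end{equation}
So the quotient is a tree, and $\delta_\chi(\Gamma)+\sum\nu(X)\le2$. It follows that $\Gamma$ is generated by the stabilizers $\Gamma_X$. Indeed, dividing $G/F$ by the subgroup that they generate gives a connected covering of a tree.

Suppose that there is no special leaf. Every leaf of the tree then has $\nu\ge1$. So $\delta_\chi(\Gamma)=0$, the tree has exactly two leaves, both with $\delta_\chi(\Gamma_X)=3$, and all other vertices have $\nu=0$. A vertex of degree two cannot have $\nu=0$, so the tree is a single edge. Thus $\Gamma$ is generated by two improper involutions. By~\eqref{eq:table}, $\delta_\chi(\Gamma)\ge1$, a contradiction.

Hence there is a special leaf. This gives $\delta_\chi(\Gamma)\geq1$ and $\sum\nu(X)\le1$. Suppose now that some $\Gamma_X$ contains a half-turn and that $\nu(X)=1$. Then $\delta_\chi(\Gamma_X)\ge3$, so $\Gamma_X$ has order two. All other orbits have $\nu=0$, so $\Gamma$ is $\cC_2$ or $\cD_2$. Then $\delta_\chi(\Gamma)\geq2$, again a contradiction. Thus every vertex of $G/F$ that is fixed by a half-turn is a special leaf.

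\emph{Step 3: a special leaf $X$ is a single body.} Otherwise $X$ is a block with group $H=\Gamma_X\cong\cC_2$. It is not tight, so it has a violation $(\chi',F')$ with $F'$ closed. Define $\nu'$ for the components of $F'$ in the same way as $\nu$, using $\chi'$ and counting in the degrees also the edges that leave $X$. Then $\nu'\ge0$ by Step 1. Exactly one $H$-orbit of edges leaves $X$, so~\eqref{eq:excess} becomes
\[
0<4-3z'-\delta_{\chi'}(H)-\sum\nu' ,
\]
where $z'$ is defined for $X/F'$ as $z$ was for $G/F$. This forces $\chi'=1$, $z'=0$ and $\sum\nu'\le1$. But when $z'=0$, some component of $F'$ is fixed by $H$, and for $\chi'=1$ it has $\nu'\ge2$. This is a contradiction.

Finally, let $v$ be a special leaf of one violation, and let $\sigma$ generate its stabilizer. In any other closed violation $(\chi,F)$, the component containing $v$ is fixed by $\sigma$. By Steps 2 and 3 it equals $\{v\}$, and $\chi(\sigma)=-1$.
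\end{proof}

\subsection{Combinatorial characterizations}

\begin{proposition}\label{prop:hinge}
Every redundant $\Gamma$-graph has a stable body-hinge realization.
\end{proposition}

\begin{proof}
We use induction on $|V|$, the case $|V|=1$ being trivial. If $G$ has a tight block, contract it and its translates. The result is redundant, and Lemma~\ref{lem:glue} applies. So assume that there is no tight block.

Two distinct hinges between the same two bodies lock them together. So the orbits of two parallel edges would give a tight block, and hence $G$ has no parallel edges. In particular no edge joins a body $v$ to $\gamma v$, since its image under $\gamma$ would be parallel to it. A free body cannot have just one edge $e$, because $F=E\setminus\Gamma e$ would contradict~\eqref{eq:red}. Therefore either there is a free body $v$ with exactly two edges, which is case (A), or Lemma~\ref{lem:count} provides a body $v$ as in case (B).

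Let $E'$ be the set of edges meeting the orbit of $v$. For a generic realization of $G^-$, put
\[
M_\chi=\{m_{u'}-m_u: m\text{ is a $\chi$-symmetric infinitesimal motion of }G^-\}.
\]
Trivial motions contribute zero, so Theorem~\ref{thm:rank} applied to $G^-$ gives
\begin{equation}\label{eq:M}
\dim M_\chi\le\max_{F\cap E'=\emptyset}\big(\phi_\chi(F)-\delta_\chi(\Gamma)\big)+w\|E'\|-\delta_\chi(\Gamma_v).
\end{equation}
For $\chi=1$, the maximum is at most $-1$ by~\eqref{eq:red}.

\emph{Case (A).} Here $\dim M_1\le-1+10-6=3$. Contracting the orbit of $vu'$ gives a redundant graph $G'$, which consists of $G^-$ and the orbit of an edge $uu'$. By induction and Lemma~\ref{lem:open}, $G'$ has a stable generic realization. Let $h$ be its hinge on $uu'$. By genericity, either $M_1=0$ or $M_1\not\subseteq h^\perp$. Consequently
\begin{equation}\label{eq:codim}
(M_1+\R h)\cap h^\perp\text{ has codimension at least two in }h^\perp .
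\end{equation}
By (D), every form that vanishes on $M_1+\R h$ is the value on $uu'$ of a symmetric self-stress of $G'$. Stabilizing self-stresses form an open set. So we can choose one whose value $\eta$ on $uu'$ does not vanish on $h^\perp$.

Let $T=h^\perp\cap\ker\eta$. The space $T/\R h$ has odd dimension, so by (S1) the form $k\mapsto\eta([h,k])$ is nonzero on $T$. By~\eqref{eq:codim}, $T\not\subseteq M_1+\R h$. Choose $k\in T$ with $\eta([h,k])\ne0$ and $k\notin M_1+\R h$. The chosen self-stress is then a self-stress of $L(h,k)$. The infinitesimal motions of $L(h,k)$ with all $\beta=0$ are those of $G'$, so the energy is positive on the nontrivial ones. A symmetric infinitesimal motion has $\alpha h+\beta k\in M_1$, hence $\beta=0$, and so it is trivial. Lemma~\ref{lem:link} applies.

\emph{Case (B).} If $\chi(\sigma)=1$, then $M_\chi\subseteq W_-$. No violation involves such a character, so~\eqref{eq:M} gives $\dim M_\chi\le3$. It also gives $\dim M_1\le2$. By (S2), we can choose a rotation $h\in W_-$ that lies in none of these spaces $M_\chi$, and for which $M_1\not\subseteq h^\perp$ unless $M_1=0$.

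Then $(M_1+\R h)\cap h^\perp$ has dimension at most two, whereas $\R h+[h,W_+]=W_-\cap h^\perp$ has dimension three. So some $k\in W_+$ has $[h,k]\notin M_1+\R h$. Choose a form $\eta$ that vanishes on $W_++M_1+\R h$ but not on $[h,k]$. By (D), it extends to a symmetric self-stress of $L(h,k)$.

We claim that every infinitesimal motion $m$ of $L(h,k)$ with all $\beta=0$ is trivial. These motions form an invariant space, so we may assume that $m$ is $\chi$-symmetric. The screw $m_{u'}-m_u$ lies in $\R h$. If $\chi(\sigma)=-1$ it also lies in $W_+$, and if $\chi(\sigma)=1$ it also lies in $M_\chi$. In both cases it is zero. So $m$ is an infinitesimal motion of a generic realization of $G/E'$. No violation contains $E'$, so this framework is infinitesimally rigid, and the claim follows.

A symmetric infinitesimal motion has $m_{u'}-m_u\in W_-$ and hence $\beta=0$, so it is trivial too. Again Lemma~\ref{lem:link} applies.
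\end{proof}

\begin{theorem}\label{thm:hinge}
Let $\Gamma\subset O(3)$ be of the form $\Z/2\Z\times\dots\times\Z/2\Z$, and let $G$ be a connected $\Gamma$-graph with core $E_0$, taken with $w=5$. Then all assertions of Theorem~\ref{thm:bar} and Corollary~\ref{cor:dof} hold for body-hinge realizations of $G$. In particular, $G$ has a rigid $\Gamma$-generic body-hinge realization if and only if
\[
5\|E\setminus F\|\ \ge\ \kappa_\chi(F)-\delta_\chi(\Gamma)
\]
for all characters $\chi$ and all invariant $F\supseteq E_0$. Otherwise every $\Gamma$-generic realization is flexible.
\end{theorem}

\begin{proof}
Use Proposition~\ref{prop:hinge} in place of Proposition~\ref{prop:bar} in the proofs of Theorem~\ref{thm:bar} and Corollary~\ref{cor:dof}.
\end{proof}

For half-turn symmetry the condition reads as follows.

\begin{corollary}
A connected $\cC_2$-graph has a rigid $\cC_2$-generic body-hinge realization if and only if the following holds. Whenever a contraction of $G/E_0$ has $f$ orbits of free bodies, $c$ bodies fixed by the half-turn, and $\ell$ orbits of hinges, then
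\[
5\ell\ \geq\ 6f+\max\{2c-2,\ 4c-4\}.
\]
\end{corollary}

In the first example of Section~\ref{sec:ex}, replace each bundle of $j$ orbits of bars by a chain of $6-j$ orbits of hinges. Omitting $i\geq1$ hinge orbits of a chain from $F$ contributes $6(i-1)-5i\le-j$ to $\phi_\chi(F)$, with equality when all are omitted. So the maxima are unchanged and the core is still empty. We obtain a linkage made of three line-symmetric six-hinge rings. It is rigid for generic geometry, and it is rigid under forced half-turn symmetry, yet every $\cC_2$-generic realization moves.

\subsection{Higher dimensions}\label{sec:high}

Let $d\geq4$ and $D=\binom{d+1}{2}$, and let $W\cong\bigwedge^2\R^{d+1}$ be the Lie algebra of $SE(d)$. It has a basis $e_{ij}$, $1\le i<j\le d+1$, in which the $e_{i,d+1}$ are the translations. A hinge is an affine subspace of codimension two, specified by $d-1$ points, and $w=D-1$. The rotations are the decomposable elements of $W$ other than the translations. A diagonal matrix $\gamma$ with entries $\gamma_1,\dots,\gamma_d$ multiplies $e_{ij}$ by $\gamma_i\gamma_j$, where $\gamma_{d+1}=1$. The definitions and proofs for hinges in Sections~\ref{sec:frameworks} and~\ref{sec:sym} carry over with $D$ in place of $6$, and none of those proofs uses the values in~\eqref{eq:table}.

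\begin{theorem}\label{thm:high}
Theorem~\ref{thm:hinge} holds in $\R^d$ for every $d\ge4$ and every group $\Gamma\subset O(d)$ of the form $\Z/2\Z\times\dots\times\Z/2\Z$, with $D-1$ in place of $5$ and $D$ in place of $6$.
\end{theorem}

\begin{proof}
We only have to extend Proposition~\ref{prop:hinge}. Replace $h^\perp$ by the tangent space $T_h$ of the cone of rotations. For $h=e_{12}$, the space $T_h/\R h$ is the sum of the planes ${\rm span}\{e_{1j},e_{2j}\}$, $j\geq 3$, and $[h,\cdot\,]$ is a quarter-turn on each. So (S1) holds, and Lemma~\ref{lem:link} holds in case (A) with the same proof. It remains to verify~\eqref{eq:codim} and to show that case (B) is never needed.

In case (A), \eqref{eq:M} gives $\dim M_1\le D-3$. Let $\pi:W\to W/M_1$ be the projection. For~\eqref{eq:codim} it suffices to show that $\dim\pi(T_h)\ge3$ for generic $h$. This dimension equals that of the Zariski closure $C$ of the image of the rotations. The set $C$ is an irreducible cone that spans $W/M_1$, so $\dim C\ge2$. Suppose that $\dim C=2$. The space $T_h$ is spanned by planes through $h$ that consist of decomposable elements, and one of them is mapped onto a plane. Then $C$ is that plane and cannot span, a contradiction.

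Now suppose that $G$ satisfies the hypotheses of Lemma~\ref{lem:count}. We show that it has no violation, which is absurd since $G$ is not tight. Step 1 of that lemma is unchanged, because $(D-1)(3j-2)/2\ge D(j-1)$. Fix $\chi$. For $\gamma\ne id$, let $S_\gamma$ be the set of pairs $ij$ with $\gamma_i\gamma_j\neq\chi(\gamma)$. For a subgroup $H$, let $S(H)$ be the union of the sets $S_\gamma$ over $H\setminus\{id\}$. Then $\delta_\chi(H)=D-|S(H)|$ and $S(HH')=S(H)\cup S(H')$.

Each $S_\gamma$ is a nonempty cut of the complete graph $K_{d+1}$ or the complement of one, so $|S_\gamma|\ge2$. Distinct elements $\gamma$ give distinct cuts. Two nonempty cuts of $K_{d+1}$ intersect, neither properly contains the other, and they do not cover all pairs, as $d+1\geq5$. Hence any two of the sets $S_\gamma$ intersect. For distinct $\gamma,\gamma'$, no pair lies in all three of $S_\gamma$, $S_{\gamma'}$ and $S_{\gamma\gamma'}$. So for nontrivial subgroups $H$ and $H'$ we always have $|S(H)\cap S(H')|\geq1$, and we have $|S(H)\cap S(H')|\geq2$ if $|H|\geq4$ or $H\subseteq H'$.

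Suppose that nontrivial subgroups $H_1,\dots,H_c$ generate $\Gamma$, and adjoin them one at a time. The weaker of these two bounds is needed at most once, so
\begin{equation}\label{eq:overlap}
|S(\Gamma)|\le3+\sum_{i}\big(|S(H_i)|-2\big).
\end{equation}
Let $(\chi,F)$ be a closed violation, and put $\nu(X)=D-3+\deg X-\delta_\chi(\Gamma_X)$. This is non-negative for free $X$, and it is at least $|S(\Gamma_X)|-2\geq 0$ for the other $X$. Equation~\eqref{eq:excess} becomes
\[
0<(D-3)(1-z)-\delta_\chi(\Gamma)-\sum\nu(X).
\]
So $z=0$, and the nontrivial stabilizers generate $\Gamma$. The right-hand side is then $|S(\Gamma)|-3-\sum\nu(X)$, which is at most zero by~\eqref{eq:overlap}. This is the required contradiction.
\end{proof}

\section{Further work and applications}\label{sec:further}

Theorems~\ref{thm:bar}, \ref{thm:hinge} and~\ref{thm:high} identify the graphs for which symmetry-generic realizations must move. As the second example of Section~\ref{sec:ex} shows, the remaining graphs split into those that are rigid in every symmetry-generic realization and those for which rigidity depends on the geometry. We have not characterized this finer division. Nor have we treated bars or hinges that are fixed by a symmetry operation, or body-bar frameworks in dimension $d\ge4$, where the proof of Lemma~\ref{lem:pin} does not apply.

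The proof of Theorem~\ref{thm:flex} uses the fact that the square of each character is trivial. For groups with elements of higher order, a motion of one symmetry type may be obstructed by a self-stress of another nontrivial type. It is therefore unclear whether the core remains the only obstruction. For non-Abelian groups, the first-order problem raised in~\cite{ST} would have to be addressed as well.

For proteins with $\cC_2$ or $\cD_2$ symmetry, our results suggest adding one step to the usual count: compute the core, contract it, and count again. Each motion of a single symmetry type that survives this step is a finite motion of the symmetry-generic body-hinge model, whether or not it preserves the symmetry. In a molecule, the hinges at an atom are concurrent, so the model is not symmetry-generic. A molecular version of Theorem~\ref{thm:hinge} would be a nonlinear counterpart of the symmetric molecular conjectures of~\cite{Por}.

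\end{document}
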